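\documentclass[preprint,aps,prd,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\nn}{\nonumber}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bqa}{\begin{eqnarray}}
\newcommand{\eqa}{\end{eqnarray}}
\newcommand{\zb}{\bar z}
\newcommand{\yb}{\bar y}
\newcommand{\Nb}{\bar N}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}

\begin{document}
\title{Next-to-leading-logarithmic QCD corrections to gluon fragmentation into
${}^1S_0^{(1,8)}$ quarkonia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The NRQCD short-distance coefficients for gluon fragmentation into ${}^1S_0^{(1,8)}$ quarkonia are known
at next-to-leading order (NLO). They turn negative and diverge as $z\to1$, and only their double logarithms
have been resummed. We factorize both coefficients in this limit into hard, collinear and soft functions,
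and resum the Sudakov logarithms to next-to-leading-logarithmic accuracy.
Combined with the NLO result, this fixes the three highest powers of $\ln(1-z)$ at every order in $\alpha_s$,
which we give explicitly at NNLO. We also obtain, for arbitrary $z$ and to all orders, the terms with the highest
power of the number of light flavors. The single logarithms predicted at NLO agree with the known
numerical coefficients to all 18 tabulated digits.
\end{abstract}

\maketitle

At large transverse momentum, a hadron $H$ is produced mainly in the fragmentation of a single parton.
Its cross section is then a convolution of partonic cross sections with universal fragmentation functions (FFs)
$D_{j\to H}(z,\mu)$, where $z$ is the light-cone momentum fraction of $H$~\cite{Collins:1989gx}.
Since partonic spectra fall steeply, this convolution emphasizes large $z$, or equivalently the high
moments $\tilde D(N)=\int_0^1dz\,z^{N-1}D(z)$. At large $N$ the mixing with quarks is power suppressed,
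and the DGLAP equation for the gluon FF becomes~\cite{Korchemsky:1988si}
\beq
{d\ln \tilde D_{g\to H}(N,\mu)\over d\ln\mu^2}=-A\,L+\beta_0{\alpha_s\over2\pi}+\cdots,
\qquad
A={\alpha_sN_c\over\pi}\Big(1+K{\alpha_s\over2\pi}\Big).
\label{DGLAP}
\eeq
Here $L=\ln\Nb$, $\Nb=Ne^{\gamma_E}$, $\beta_0=(11N_c-2n_L)/6$ and
$K=N_c(67/18-\pi^2/6)-5n_L/9$, with $n_L$ the number of light flavors.

When $H$ is a heavy quarkonium, nonrelativistic QCD (NRQCD) factorization~\cite{Bodwin:1994jh}
reduces the $z$ dependence of the FF to calculable short-distance coefficients (SDCs).
The ${}^1S_0^{(1)}$ channel is relevant to $\eta_{c,b}$ production, and the ${}^1S_0^{(8)}$ channel to $h_{c,b}$ and $J/\psi$
production. The leading-order (LO) result goes back to Braaten and Yuan~\cite{Braaten:1993rw}.
The NLO corrections were computed numerically by Artoisenet and Braaten~\cite{Artoisenet} and by
Feng and Jia~\cite{Feng:2018ulg}, and as high-precision series by Zhang {\it et al.}~\cite{Zhang:2018mlo}.
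Relativistic corrections are also available~\cite{Relativistic}.

Both NLO SDCs tend to $-\infty$ as $z\to1$, so fixed-order perturbation theory fails there.
Threshold logarithms were first resummed for the ${}^3S_1^{(8)}$ and ${}^3P_J$ channels~\cite{Chen:2021hzo,Chung:2024jfk},
and the ${}^3S_1^{(8)}$ FF is now known at NNLO for $z<1$~\cite{Feng:2026nnlo}.
The ${}^1S_0$ channels are harder to resum, since their moments start at order $1/N$ and an energetic gluon is emitted already at LO.
The closest earlier work is by Chung~\cite{Chung:2026}. He observed that this gluon is collinear to the gauge link, and
exponentiated the double logarithms $\alpha_sL^2$ at fixed coupling. In that treatment the collinear loops are
removed by a choice of scale, which suffices for the double logarithms but leaves the subleading ones undetermined.

In this work we calculate the collinear evolution, and thereby extend the resummation in both color channels to
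next-to-leading-logarithmic (NLL) accuracy, {\it i.e.}, to the terms $\alpha_s^nL^{n+1}$ and $\alpha_s^nL^n$ in the Sudakov exponent.
The main results are the resummed SDCs \eqref{NLL} and their NNLO expansion \eqref{NNLO}.
Away from threshold, we obtain in \eqref{all:nL} the terms of relative order $(\alpha_sn_L)^k$ for every $k$.
To our knowledge, these are the first results for these SDCs beyond NLO and the double-logarithmic approximation.

At lowest order in the relative velocity $v$, we write
\beq
D_{g\to H}(z,\mu)=\sum_{i=1,8}{d_i(z,\mu)\over m^3}\langle0|{\cal O}^H_i({}^1S_0)|0\rangle+\cdots,
\qquad d_i=d_i^{\rm LO}+{\alpha_s\over\pi}d_i^{\rm NLO}+\cdots,
\eeq
with the operators normalized as in Ref.~\cite{Feng:2018ulg}.
We work in the $\overline{\rm MS}$ scheme in $D=4-2\epsilon$ dimensions, omit closed heavy-quark loops, and set $M=2m$ and $\zb=1-z$.
The LO SDCs are $d_i^{\rm LO}=\alpha_s^2\cN_if(z)$, where
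\beq
f(z)=3z-2z^2+2\zb\ln\zb,\qquad
\cN_1={1\over4N_c^2},\qquad \cN_8={N_c^2-4\over4N_c(N_c^2-1)}.
\eeq

We introduce null vectors $n$ and $\bar n$ with $n\cdot\bar n=2$, and write $k^+=n\cdot k$, $k^-=\bar n\cdot k$ and
$k^2=k^+k^--\bm k^2$. The $Q\bar Q$ pair is at rest, $P=M(n+\bar n)/2$.
The Collins--Soper definition~\cite{Collins:1981uw} expresses the FF through the amplitudes
\beq
{\cal M}_X=\langle Q\bar Q(P)+X|\,\Phi_n^{ab}\,G_b^{+\mu}(0)\,|0\rangle,
\label{CS}
\eeq
squared and summed over all states $X$ with $k_X^+=M\zb/z$. The index $\mu$ is transverse, and $\Phi_n$ is an adjoint gauge link
from the origin to infinity along $n$.

At LO, $X$ is one gluon of momentum $k$. For later use we give it a virtuality $k^2=\lambda M^2$, and set $p=P+k$ and $p^2=sM^2$.
In both color channels the $g^*g^*\to{}^1S_0$ vertex is proportional to
$\epsilon^{\mu\nu\alpha\beta}p_\alpha k_\beta/(p\cdot k)$.
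We square it in the frame $\bm p=0$, where $\bm k^2=M^2[\zb(zs-1)-z\lambda]$.
The sum over $\nu$ and transverse $\mu$ gives
$2-p^2(2k^2+\bm k^2)/(p\cdot k)^2\equiv2G$. The phase space at fixed $z$ and $\lambda$ is flat in $s$, so
\beq
f(z)=\int_{1/z}^\infty{ds\over s^2}\,G(s,0),\qquad
G(s,\lambda)=1-{2s\,[\zb(zs-1)+(2-z)\lambda]\over(s-1+\lambda)^2}.
\label{G}
\eeq
As $z\to1$ one has $G\to1$ and $s\to1+x$, with $x=k^-/M$ in the rest frame of the pair. Hence
\beq
f(1)=\int_0^\infty dx\,C_0(x)^2=1,\qquad C_0(x)={1\over1+x}.
\eeq
The integral is dominated by $x\sim1$. The gluon is thus collinear to $n$, with
$(k^+,k^-,|\bm k|)\sim M(\zb,1,\sqrt{\zb})$ and $\bm k^2=x\zb M^2$.
Beyond LO there are also hard momenta of order $M$, and soft momenta of order $M\zb$.

We separate these scales with soft-collinear effective theory~\cite{SCET}.
Integrating out the hard momenta turns the operator in \eqref{CS} into the NRQCD bilinear times collinear fields.
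Gluons $A^-$ sum into a Wilson line $W$ along $\bar n$. Each transverse derivative, collinear quark field, or
gauge-invariant transverse gluon field ${\cal B}$ costs a factor $\sqrt{\zb}$.
An operator with none of these cannot supply the transverse index of $G^{+\mu}$, because the pair has spin zero.
A single quark field is excluded by fermion number.
The operator $\partial_\perp(\Phi_nW)^{ab}$ leaves one adjoint index to be contracted with the pair.
This is impossible for the singlet, and violates charge conjugation for the octet.
Only one operator therefore remains at order $\sqrt{\zb}$ (operators of this type are studied in Ref.~\cite{Beneke:2017ztn}):
\bqa
\Phi_n^{ab}G_b^{+\mu}&\to&\int_0^\infty dx\,C_i(x,\mu)\,O_i^{\mu}(x)\times
\begin{cases}\psi^\dagger\chi,& i=1,\\ \psi^\dagger T^d\chi,& i=8,\end{cases}
\nn\\
O_i^\mu(x)&\propto&\epsilon_\perp^{\mu\nu}\,t_i\,(\Phi_nW)^{ab}\,{\cal B}^c_\nu(x).
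\label{matching}
\eqa
Here ${\cal B}(x)$ creates minus momentum $xM$. Parity requires $\epsilon_\perp^{\mu\nu}$, and the color tensors are
$t_1=\delta^{bc}$ and, by charge conjugation, $t_8=d^{bcd}$.
A ${}^3S_1^{(8)}$ pair can also reach the ${}^1S_0$ state by a soft magnetic transition, but that amplitude is of order $\zb$.

The standard field redefinition~\cite{SCET} decouples the soft gluons from the collinear fields and from the pair.
Since $t_i$ is an invariant tensor, the soft Wilson lines cancel for the singlet.
For the octet they reduce to two adjoint lines, $Y_n$ along $n$ and $Y_P$ along $P$.
The weight $z^N\simeq e^{-Nk_X^+/M}$ factorizes between collinear and soft states, so at leading power in $1/N$
\beq
\tilde d_i(N,\mu)={\cN_i\over N}\,S_i\int_0^\infty dx\,dx'\,C_i^*(x',\mu)\,J_i(x',x)\,C_i(x,\mu).
\label{factorization}
\eeq
Here $S_1=1$, and
\bqa
J_i(x',x)&\propto& N\sum_Xe^{-Nk_X^+/M}\langle0|O_i^\dagger(x')|X\rangle\langle X|O_i(x)|0\rangle,
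\nn\\
S_8&\propto&\sum_Xe^{-Nk_X^+/M}\big|\langle X|Y_P^\dagger Y_n|0\rangle\big|^2 .
\eqa
We normalize these so that $C_i=\alpha_sC_0$, $J_i=\delta(x-x')$ and $S_8=1$ at tree level.
By boost invariance and dimensional analysis, $J_i$ depends on $N$ only through $\mu^2\Nb/M^2$. It therefore has
no large logarithms at $\mu_J=M/\sqrt{\Nb}$.
The function $S_8$ is the soft function of the ${}^3S_1^{(8)}$ FF~\cite{Chung:2024jfk}, and is the adjoint
version of the one for heavy-quark fragmentation. At NLL accuracy it obeys~\cite{Soft}
\beq
{d\ln S_8\over d\ln\mu^2}=-A\Big(\ln{\mu\Nb\over M}-{1\over2}\Big).
\label{RGE:soft}
\eeq

As usual in effective-theory derivations, \eqref{factorization} presumes that the listed regions are the leading ones.
One qualification is needed. For $x\ll1$ the pair is nonrelativistic even before the emission, and $k$ Coulomb exchanges
can multiply $C_i$ by $(\alpha_s/\sqrt{-x})^k$. Integrated down to $x\sim\zb$, they give terms of relative order $\zb(\alpha_s/\sqrt{\zb})^k$.
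The $k=1$ amplitude is imaginary and drops out at NLO.
The $k=2$ amplitude contains no logarithm, being a convergent overlap of the Coulomb Green function with a zero-energy wave function
that is a polynomial in the radius at each order. It produces at most a single logarithm, $\alpha_s^2\int_{\zb}dx/x$, at NNLO, and
$\alpha_s^nL^{2n-3}$ at higher orders. The terms with $k>2$ signal the onset of binding effects at $\zb\sim\alpha_s^2\sim v^2$.
We do not resum this Coulomb series. Our NLL accuracy refers to the Sudakov series, and the results
should be applied for $\zb\gg\alpha_s^2$.

The missing ingredient is the anomalous dimension of $C_i$. We obtain it by subtracting the poles of the collinear
one-gluon amplitude from those of the full one-gluon amplitude. (Virtual soft loops are scaleless.)
Let ${\bf T}_k$, ${\bf T}_n$ and ${\bf T}_P$ be the color charges of the gluon, the gauge link and the pair.
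Color conservation gives
\beq
{\bf T}_k\!\cdot{\bf T}_n=-\kappa_iN_c,\qquad
{\bf T}_P\!\cdot{\bf T}_k={\bf T}_P\!\cdot{\bf T}_n=-(1-\kappa_i)N_c,\qquad
\kappa_1=1,\quad\kappa_8={1\over2}.
\eeq

The poles of the full amplitude follow from a general result~\cite{Becher:2009kw}. For outgoing massless partons $j$
and one colored particle of mass $M$, the infrared singularities are governed through two loops by
\beq
\Gamma=-{A\over N_c}\Big[\sum_{j<j'}{\bf T}_j\!\cdot{\bf T}_{j'}\ln{-2p_j\!\cdot p_{j'}\over\mu^2}
+\sum_j{\bf T}_P\!\cdot{\bf T}_j\ln{-2P\cdot p_j\over M\mu}\Big]+\sum_j\gamma_j+\gamma_P .
\label{BN}
\eeq
The $\gamma$'s do not depend on the kinematics, and $\gamma_P=-{\bf T}_P^2\,\alpha_s/(2\pi)$ at one loop. The one-loop poles are
$(\partial\Gamma/\partial\ln\mu)/(4\epsilon^2)+\Gamma/(2\epsilon)$ times the tree amplitude.
Negative arguments carry $-i0$ throughout.
Now \eqref{CS} is the splitting amplitude for $g\to Q\bar Q+g$, with the gauge link standing for a spectator along $n$.
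Its anomalous dimension is thus \eqref{BN} for (pair, gluon, spectator) minus \eqref{BN} for (parent gluon, spectator).
For $z\to1$ this is
\beq
\Gamma_{\rm full}=\kappa_iA\ln\zb+(1-\kappa_i)A\,[\ln(-x)-1],
\label{Gamma:full}
\eeq
up to two-loop terms independent of $\zb$, which are beyond NLL.

We calculate the collinear amplitude in the gauge $A^-=0$, where $W=1$ and ${\cal B}=A_\perp$.
All one-loop diagrams but one are scaleless. In the surviving diagram, a gluon $l$ from ${\cal B}$ and a gluon
$q=k-l$ from the gauge link fuse into the outgoing gluon.
We boost to $k^-=1$, and set $l^-=y$, $\yb=1-y$ and $\bm r=\bm l-y\bm k$.
The two propagator numerators turn the polarization $e_\perp$ of ${\cal B}$ and the vector $n$ into
\beq
E=e_\perp+{\bm e\cdot\bm l\over y}\,\bar n,\qquad \hat n=-{2\over\yb}\,(q^+\bar n+q_\perp),
\eeq
and the outgoing polarization is $\varepsilon=\varepsilon_\perp+(\bm\varepsilon\cdot\bm k)\,\bar n$.
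The three-gluon vertex replaces the tree factor $\varepsilon\cdot e_\perp$ by
\beq
(\varepsilon\cdot E)\,(k+l)\cdot\hat n-2(E\cdot\hat n)(l\cdot\varepsilon)-2(\hat n\cdot\varepsilon)(k\cdot E).
\eeq
The part that is traceless in the transverse polarizations integrates to a finite result.
The trace part shifts the tree amplitude $C(x)$ by
\bqa
\delta C(x)&=&ig_s^2\kappa_iN_c\,\mu^{2\epsilon}\!\int\!{d^Dl\over(2\pi)^D}\,
{C(xy)\,V\over(l^2+i0)(q^2+i0)(q^++i0)},
\nn\\
V&=&{2\over\yb}\Big[\bm k^2-\bm l^2-(1+y)q^++{\yb\;\bm r\cdot\bm q\over y(1-\epsilon)}\Big].
\eqa
We integrate over $l^+$ by residues. For $y<0$ all poles lie on one side of the contour and the integral vanishes.
For $0<y<1$ we take the pole $l^2=0$, where $q^2=-\bm r^2/y$ and $q^+=\bm k^2-\bm l^2/y$.
For $y>1$ we take the pole $q^+=0$, where $q^2=-\bm q^2$ and $l^2=y\bm k^2-\bm l^2$.
One Feynman parameter then suffices for the transverse integral, and we find
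\beq
\delta C(x)={\alpha_s\kappa_iN_c\over4\pi}\,\Gamma(1+\epsilon)\Big({4\pi\mu^2\over-\bm k^2}\Big)^{\!\epsilon}
\int_0^\infty dy\,{2\,h(y)\over|\yb|}\,C(xy),
\eeq
with
\beq
h(y)=\begin{cases}
\displaystyle\Big[1-{\yb\over1-\epsilon}\Big]{y^{-\epsilon}\over\epsilon}
+\Big[2y+{\yb^2\over1-\epsilon}\Big]\int_0^1{dt\,(ty)^{-\epsilon}\over(ty+\yb)^{1+\epsilon}},& y<1,\\[12pt]
\displaystyle\Big[1+{\yb\over y(1-\epsilon)}\Big]{y^{-\epsilon}\over\epsilon}
+\Big[2+{\yb^2\over y(1-\epsilon)}\Big]\int_0^1{dt\;t^{-\epsilon}\over(t-\yb)^{1+\epsilon}},& y>1.
\end{cases}
\eeq
At fixed $y\neq1$, $h=\min(y,1/y)/\epsilon+{\cal O}(1)$. As $y\to1$, both $t$ integrals behave as
$-1/(2\epsilon)+|\yb|^{-2\epsilon}\,\Gamma(1-\epsilon)\Gamma(2\epsilon)/\Gamma(1+\epsilon)$.
Hence $h\to|\yb|^{-2\epsilon}[1+{\cal O}(\epsilon^2)]/\epsilon$, and the singularity at $y=1$ is dimensionally regulated.
Each side of it contributes $-1/\epsilon^2$, and
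\beq
\delta C={\alpha_s\kappa_iN_c\over4\pi}\Big({\mu^2\over-x\zb M^2}\Big)^{\!\epsilon}
\Big[-{2\over\epsilon^2}+{2\over\epsilon}\,\cK+{\cal O}(1)\Big]C,
\label{collinear:poles}
\eeq
where $\mu$ is now the $\overline{\rm MS}$ scale and
\beq
(\cK C)(x)=\int_0^1dy\,{yC(xy)-C(x)\over1-y}+\int_1^\infty dy\,{C(xy)-C(x)\over y(y-1)}.
\label{kernel}
\eeq
This is a gluonic kernel of the Lange--Neubert type, familiar from heavy-light operators~\cite{LN,Braun:2014owa}.

The poles \eqref{collinear:poles} correspond to $\Gamma_{\rm coll}=-\kappa_iA\,\{\ln[\mu^2/(-x\zb M^2)]-\cK\}$.
In $\Gamma_{\rm full}-\Gamma_{\rm coll}$ the dependence on $\zb$ cancels, as it must for a hard coefficient.
Dropping an overall phase in the singlet channel, we arrive at
\beq
{dC_i\over d\ln\mu}=\kappa_iA\Big[\ln{\mu^2\over M^2}-\Lambda_i\Big]C_i,
\qquad \Lambda_1=\ln x+\cK,\qquad \Lambda_8=1+\cK.
\label{RGE:hard}
\eeq
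NLL accuracy also requires the coefficient of $\ln\mu^2$ at two loops.
Apart from the running coupling, the collinear amplitude depends on $\mu$ and $\zb$ only through $\mu^2/\zb$, while
$C_i$ does not depend on $\zb$. This coefficient therefore equals that of $\ln\zb$ in \eqref{Gamma:full}, which is $\kappa_iA$
including the term with $K$.

To resum the logarithms, we evaluate \eqref{factorization} at $\mu_J$, where $J_i$ can be taken at tree level.
We evolve $C_i$ from $M$ to $\mu_J$ by \eqref{RGE:hard}, and $S_8$ from $M/\Nb$ to $\mu_J$ by \eqref{RGE:soft}.
The product is then evolved to $\mu=M$ by \eqref{DGLAP}. With $t=\ln(M^2/\mu^2)$ as integration variable, this gives
$\tilde d_i(N,M)=\alpha_s^2(M)\,\cN_i\,\Sigma_i/N$, where
\bqa
\Sigma_i&=&{\alpha_s(\mu_J)\over\alpha_s(M)}\,
\exp\Big[-\!\int_0^L\!dt\,A\,(L-\kappa_it)\Big]\,\big\langle e^{\kappa_i\tau\Lambda_i}\big\rangle\,S_i(\mu_J),
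\qquad \tau=\int_0^L\!dt\,A,
\nn\\
S_8(\mu_J)&=&\exp\Big[-{1\over2}\int_L^{2L}\!dt\,A\,(2L-t-1)\Big].
\label{solution}
\eqa
We have defined $\langle{\cal O}\rangle=\int_0^\infty dx\,C_0\,{\cal O}\,C_0$, and used the fact that $\Lambda_i$ is
self-adjoint on $L^2(dx)$, as the following diagonalization shows.

The kernel \eqref{kernel} is diagonal on powers:
\beq
\cK\,x^{-\eta}=-\big[\psi(1+\eta)+\psi(2-\eta)+2\gamma_E\big]\,x^{-\eta},\qquad -1<{\rm Re}\,\eta<2.
\label{eigenvalue}
\eeq
The Mellin transform of $C_0$ is $\pi/\sin\pi\eta$. Parseval's formula on the line $\eta=1/2+i\rho$ then yields the octet average,
\beq
R_8(\tau)\equiv\langle e^{\tau\cK/2}\rangle={\pi\over2}\int_{-\infty}^\infty{d\rho\over\cosh^2\pi\rho}\,
\exp\Big\{-\tau\Big[\gamma_E+{\rm Re}\,\psi\Big({3\over2}+i\rho\Big)\Big]\Big\}.
\label{R8}
\eeq

For the singlet we use the Bessel transform developed for $B$-meson distribution amplitudes~\cite{Bell:2013tfa,Braun:2014owa}.
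The Mellin transform in $x$ of the Bessel function $J_2(2\sqrt{\sigma x})$ is $\sigma^{-\eta}\,\Gamma(1+\eta)/\Gamma(2-\eta)$,
on which $\ln x$ acts as $\partial/\partial\eta$. The digamma functions so generated cancel those in \eqref{eigenvalue}.
Thus $J_2(2\sqrt{\sigma x})$ is an eigenfunction of $\Lambda_1$, with eigenvalue $-\ln\sigma-2\gamma_E$.
The associated Hankel transform is unitary, and maps $C_0$ to
\beq
\hat C_0(\sigma)=\int_0^\infty dx\,{J_2(2\sqrt{\sigma x})\over1+x}={1\over\sigma}-2K_2(2\sqrt\sigma).
\eeq
It follows that $R_1(\tau)\equiv\langle e^{\tau\Lambda_1}\rangle=e^{-2\gamma_E\tau}\int_0^\infty d\sigma\,\sigma^{-\tau}\hat C_0^2$,
which converges for $|\tau|<1$. We expand the square and integrate term by term, by analytic continuation in $\tau$.
The pure power gives zero, the cross term gives $-2\Gamma(1-\tau)\Gamma(-1-\tau)$, and the $K_2^2$ term gives
$\Gamma(3-\tau)\Gamma^2(1-\tau)\Gamma(-1-\tau)/\Gamma(2-2\tau)$. Therefore
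\beq
R_1(\tau)=e^{-2\gamma_E\tau}\,{\Gamma^2(1-\tau)\over\tau(1+\tau)}
\left[{(1-\tau)(2-\tau)\,\Gamma^2(1-\tau)\over\Gamma(2-2\tau)}-2\right].
\label{R1}
\eeq

The remaining integrals over the running coupling are elementary. Let
\beq
a={\alpha_s(M)\over\pi},\qquad \xi={\beta_0\over2}\,aL,\qquad \tau=-{2N_c\over\beta_0}\ln(1-\xi).
\eeq
Our NLL results are
\begin{subequations}
\label{NLL}
\bqa
\Sigma_1&=&e^{-F(\xi)}\,{R_1(\tau)\over1-\xi},
\\
\Sigma_8&=&e^{-F(2\xi)/2}\,(1-2\xi)^{-N_c/\beta_0}\,{R_8(\tau)\over1-\xi},
\label{NLL:octet}
\eqa
\end{subequations}
where $F=\int_0^Ldt\,A\,(L-t)$ is, to this accuracy,
\bqa
F(\xi)&=&{4N_c\over\beta_0^2\,a}\big[\xi+(1-\xi)\ln(1-\xi)\big]-{2N_cK\over\beta_0^2}\big[\xi+\ln(1-\xi)\big]
\nn\\
&&+\,{2N_c\beta_1\over\beta_0^3}\Big[\xi+\ln(1-\xi)+{1\over2}\ln^2(1-\xi)\Big],
\eqa
and $\beta_1=(17N_c^2-5N_cn_L-3C_Fn_L)/6$. Keeping only the double logarithms gives
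$\Sigma_1=e^{-aN_cL^2/2}$ and $\Sigma_8=e^{-aN_cL^2}$, the result of Ref.~\cite{Chung:2026}.

The octet formula is perturbative for $M/\Nb\gg\Lambda_{\rm QCD}$, and the singlet formula for $\mu_J\gg\Lambda_{\rm QCD}$.
The pole of $R_1$ at $\tau=1$ is an artifact of using fixed scales at small $\sigma$, where the true hard scale is $M/\sqrt\sigma$.
Since the evolution is multiplicative in $\sigma$, the scales may depend on $\sigma$, as in Ref.~\cite{Feldmann:2014ika}.
The choice $\mu_H^2=\Nb\mu_J^2=M^2(1+e^{-2\gamma_E}/\sigma)$ gives the NLL-equivalent form
\bqa
\tilde d_1(N,\mu)&=&{\cN_1\over N}\int_0^\infty d\sigma\,\hat C_0^2(\sigma)\,{\alpha_s^2(\mu_H)\,\alpha_s(\mu_J)\over\alpha_s(\mu)}
\nn\\
&&\times\exp\Big[-L\int_{\mu_J^2}^{\mu^2}{d\nu^2\over\nu^2}A
-\int_{\mu_J^2}^{\mu_H^2}{d\nu^2\over\nu^2}A\ln{\nu^2\sigma e^{2\gamma_E}\over M^2}\Big].
\eqa
Its integrand grows at most as a power of $\ln(1/\sigma)$ at small $\sigma$, so the pole is absent.

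We next expand \eqref{NLL} in $a$. From \eqref{kernel},
\beq
\cK C_0=-C_0\Big[{\ln(1+x)\over x}+x\ln\Big(1+{1\over x}\Big)\Big].
\eeq
In the variable $w=1/(1+x)$ the measure $dx\,C_0^2$ is uniform on $(0,1)$, and
the bracket equals $-w\ln w/(1-w)+(w\to1-w)$. With $\zeta_n=\zeta(n)$, we obtain
\beq
\langle\cK\rangle=\langle\Lambda_1\rangle=2-2\zeta_2,\qquad
\langle\cK^2\rangle=8+2\zeta_2-8\zeta_3,\qquad
\langle\Lambda_1^2\rangle=\langle\cK^2\rangle+2\zeta_2 .
\eeq
The Taylor series of \eqref{R1} reproduces both moments of $\Lambda_1$. The coefficients in
\beq
\ln\Sigma_i=a\,(g_{12}L^2+g_{11}L)+a^2(g_{23}L^3+g_{22}L^2)+\cdots
\label{expansion}
\eeq
are listed in Table~\ref{tab:g}.

\begin{table}[t]
\caption{\label{tab:g}Coefficients in \eqref{expansion}, with $\Delta=\langle\cK^2\rangle-\langle\cK\rangle^2$.}
\begin{ruledtabular}
\begin{tabular}{ccc}
 & ${}^1S_0^{(1)}$ & ${}^1S_0^{(8)}$\\ \hline
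$g_{12}$ & $-N_c/2$ & $-N_c$\\
$g_{11}$ & $\beta_0/2+N_c(2-2\zeta_2)$ & $\beta_0/2+N_c(2-\zeta_2)$\\
$g_{23}$ & $-N_c\beta_0/12$ & $-N_c\beta_0/3$\\
$g_{22}$ & ${\beta_0^2\over8}+{N_c\beta_0\over2}(1-\zeta_2)-{N_cK\over4}+{N_c^2\over2}(\Delta+2\zeta_2)$
 & ${\beta_0^2\over8}+{N_c\beta_0\over4}(3-\zeta_2)-{N_cK\over2}+{N_c^2\over8}\Delta$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The resummed and NLO results can be combined at $\mu=M$ in the manner of Refs.~\cite{Chung:2024jfk,Chung:2026}:
\beq
\tilde d_i^{\,\rm NLO+NLL}=\Sigma_i\,\Big\{\tilde d_i^{\rm LO}
+a\big[\tilde d_i^{\rm NLO}-(g_{12}L^2+g_{11}L)\,\tilde d_i^{\rm LO}\big]\Big\}.
\label{matched}
\eeq
The omitted terms of the exponent begin with $a^2L$. Like the Coulomb terms, they contribute at most $a^nL^{2n-3}$.
Equation~\eqref{matched} thus contains the complete coefficients of $a^nL^{2n}/N$, $a^nL^{2n-1}/N$ and $a^nL^{2n-2}/N$ for every $n$.

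To return to $z$ space, note that $\Nb^\eta/N$ is the large-$N$ moment of $e^{\gamma_E\eta}\,\zb^{-\eta}/\Gamma(1-\eta)$.
One therefore applies $1-{1\over2}\zeta_2\,\partial_L^2+\cdots$ and sets $L=-\ell$, with $\ell=\ln(1-z)$.
At $\mu=M$, and up to terms that vanish as $z\to1$, we find
\begin{subequations}
\label{NNLO}
\bqa
{d_1\over\alpha_s^2\cN_1}&=&1+a\Big\{-{N_c\over2}\ell^2-\Big[{\beta_0\over2}+N_c\Big(2-{\pi^2\over3}\Big)\Big]\ell+\delta_1\Big\}
\nn\\
&&+\,a^2\Big\{{N_c^2\over8}\ell^4+\Big[{N_c\beta_0\over3}+N_c^2\Big(1-{\pi^2\over6}\Big)\Big]\ell^3+e_1\ell^2+{\cal O}(\ell)\Big\}+\cdots,
\\
{d_8\over\alpha_s^2\cN_8}&=&1+a\Big\{-N_c\,\ell^2-\Big[{\beta_0\over2}+N_c\Big(2-{\pi^2\over6}\Big)\Big]\ell+\delta_8\Big\}
\nn\\
&&+\,a^2\Big\{{N_c^2\over2}\ell^4+\Big[{5N_c\beta_0\over6}+N_c^2\Big(2-{\pi^2\over6}\Big)\Big]\ell^3+e_8\ell^2+{\cal O}(\ell)\Big\}+\cdots,
\eqa
where $e_i=g_{11}^2/2+g_{22}+g_{12}\delta_i-2\zeta_2g_{12}^2$, that is,
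\bqa
e_1&=&{\beta_0^2\over4}+N_c\beta_0\Big({3\over2}-{\pi^2\over4}\Big)+N_c^2\Big(4+{\pi^2\over4}-4\zeta_3\Big)
-{N_cK\over4}-{N_c\over2}\delta_1,
\\
e_8&=&{\beta_0^2\over4}+N_c\beta_0\Big({7\over4}-{\pi^2\over8}\Big)+N_c^2\Big({5\over2}-{11\pi^2\over24}-\zeta_3\Big)
-{N_cK\over2}-N_c\,\delta_8.
\eqa
\end{subequations}
The constants $\delta_i$ are the only input taken from the NLO calculation. In the notation of Eq.~(38) of
Ref.~\cite{Zhang:2018mlo}, whose Appendix~E tabulates the coefficients, $\delta_i=C^f_{00}n_L+C^{[i]}_{00}N_c+C^N_{00}/N_c$.

The NLO logarithms in \eqref{NNLO} test the whole construction, since they were derived without using the NLO SDCs.
In particular, their $\pi^2$ terms come entirely from the kernel \eqref{kernel}.
Table~\ref{tab:check} shows that the single logarithms agree with the full calculation in every tabulated digit.

\begin{table}[t]
\caption{\label{tab:check}Coefficient of $a\ln(1-z)$ in \eqref{NNLO}, compared with Table~IX in the arXiv version of
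Ref.~\cite{Zhang:2018mlo}.}
\begin{ruledtabular}
\begin{tabular}{lcr}
Color factor & This work & Ref.~\cite{Zhang:2018mlo}\\ \hline
$N_c$, singlet & $\pi^2/3-35/12$ & $0.373201467029786206$\\
$N_c$, octet & $\pi^2/6-35/12$ & $-1.27173259981844023$\\
$n_L$, both channels & $1/6$ & $0.166666666666666\ldots$\\
\end{tabular}
\end{ruledtabular}
\end{table}

A partial test is possible at NNLO as well. The first two factors in \eqref{NLL:octet} make up $S_8(\mu=M)$, which
carries all the threshold logarithms of the ${}^3S_1^{(8)}$ FF.
Evolved to $\mu=m$, its $a^2$ term is ${1\over2}N_c^2L^4-[N_c^2(1+2\ln2)+N_c\beta_0/3]L^3+\cdots$.
For $N_c=3$ this is the moment of $[18\,\ell^3+(87/2+54\ln2-n_L)\,\ell^2+\cdots]/\zb$, in agreement with Eq.~(11) of
Ref.~\cite{Feng:2026nnlo}. It also follows that the soft scale, and with it every double logarithm, cancels
in the ratio of the moments of the two octet FFs.

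The new terms are numerically important. For charmonium ($n_L=3$), the NNLO coefficients in \eqref{NNLO} begin with
$1.125\,\ell^4-1.30\,\ell^3$ for the singlet and $4.5\,\ell^4+14.4\,\ell^3$ for the octet.
In the octet channel the cubic term, which the double-logarithmic approximation misses, opposes the quartic term
and exceeds it in magnitude up to $z\simeq0.96$.

Finally, we turn to arbitrary $z$. The terms of relative order $(\alpha_sn_L)^k$ come from light-quark bubbles
inserted in the two gluon lines of the LO amplitude. Any further gluon line, or any quark loop with more than two legs,
costs a power of $\alpha_s$ without a factor $n_L$. We sum the bubbles by the standard dispersive method~\cite{Beneke:1998ui},
which was applied to $\eta_c$ decay in Ref.~\cite{Bodwin:2001pt}. Let
\beq
B=-{n_L\alpha_s(\mu)\over6\pi},\qquad \Pi_\lambda=\ln{\lambda M^2\over\mu^2}-{5\over3},\qquad
\Omega(\lambda)={1\over(1+B\Pi_\lambda)^2+\pi^2B^2}.
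\eeq
A renormalized chain of virtuality $\lambda M^2$ multiplies the propagator by $1/[1+B(\Pi_\lambda-i\pi)]$.
In this limit the renormalization of the operator \eqref{CS} reduces to that of the gluon field, so the parent gluon
supplies a factor $\Omega(s)$. The spectral weight of the cut chain up to virtuality $\lambda M^2$, including the one-gluon state,
is the integral of the dressed propagator around the circle $|k^2|=\lambda M^2$. Order by order in $B$, it equals
\beq
\Theta(\lambda)=\int_{-\pi}^{\pi}{d\varphi\over2\pi}\,{1\over1+B(\Pi_\lambda+i\varphi)}
={1\over\pi B}\arctan{\pi B\over1+B\Pi_\lambda},\qquad {d\Theta\over d\ln\lambda}=-B\,\Omega .
\eeq
We integrate $G(s,\lambda)$ of \eqref{G} against $d\Theta$, up to the kinematic limit $\lambda_m=\zb(s-1/z)$. This gives
\bqa
d_i(z,\mu)\Big|_{{\rm leading}\ n_L}&=&\alpha_s^2(\mu)\,\cN_i\int_{1/z}^\infty{ds\over s^2}\,\Omega(s)
\Big[G_0\,\Theta(\lambda_m)-B\int_0^{\lambda_m}{d\lambda\over\lambda}\,\Omega(\lambda)\,(G-G_0)\Big]
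\nn\\
&=&\alpha_s^2(\mu)\,\cN_i\,\big[f(z)-B\,I_1(z)+B^2I_2(z)+\cdots\big],
\label{all:nL}
\eqa
where $G_0=G(s,0)$. In particular, the $n_L^2$ part of the NNLO correction is given for all $z$ by the convergent integral
\bqa
I_2(z)&=&\int_{1/z}^\infty{ds\over s^2}\Big[G_0\Big(3\Pi_s^2+2\Pi_s\Pi_{\lambda_m}+\Pi_{\lambda_m}^2-{4\pi^2\over3}\Big)
\nn\\
&&\qquad\qquad+\,2\int_0^{\lambda_m}{d\lambda\over\lambda}\,(\Pi_s+\Pi_\lambda)(G-G_0)\Big].
\eqa

The NLO term provides a check on \eqref{all:nL}. Integrating over $\lambda$, and substituting $s=(1-t)/(z-t)$ and $\omega=\zb t/z$, we get
\bqa
I_1&=&\int_0^z{dt\over1-t}\Big\{\zb\Big[{1\over1-t}-2t\Big](2\Pi_s+\Pi_{\lambda_m})
+2z\omega\,[1+\ln(1+\omega)]-{4\omega\over1+\omega}\Big\}
\nn\\
&=&\Big(3\ln{M^2\over\mu^2}-5\Big)f(z)+2z-3z(3-2z)\ln z+\big[z+2\zb(4z-1)\big]\ln\zb
\nn\\
&&+\,2z^2\ln(2-z)+\zb\Big[3\ln^2\zb+2\,{\rm Li}_2(\zb)+2\,{\rm Li}_2(\zb^2)-{2\pi^2\over3}\Big].
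\eqa
The functions $c_2^{(1,8)}(z)$ tabulated in Ref.~\cite{Feng:2018ulg} are therefore $\cN_{1,8}I_1/6$ at $\mu=m$.
At $z=0.1$, $0.5$, $0.9$ and $0.99$ this formula gives $10^2c_2^{(1)}=0.2746$, $0.1227$, $-0.2499$ and $-1.3903$.
The tabulated values are $0.2744(2)$, $0.1227(2)$, $-0.2499(1)$ and $-1.3903(1)$.

As $z\to1$, the integral in \eqref{all:nL} reduces to $\int_0^\infty dx\,C_0^2(x)\,\Omega(1+x)\,\Theta(x\zb)$.
This has the form \eqref{factorization}, with a hard factor $\Omega$ and a collinear factor $\Theta$, and its leading logarithms
sum to the factor $1/(1-\xi)$ in \eqref{NLL}. The factorization formula is thereby confirmed to all orders at leading $n_L$.
At $\mu=M$ one finds $I_2\to\ell^2-14\ell/3+28/3-2\pi^2/3$, whose first term matches the $\beta_0^2/4$ in $e_{1,8}$.

To summarize, near $z=1$ gluon fragmentation into ${}^1S_0^{(1,8)}$ quarkonium is governed by a single operator,
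which contains a gluon collinear to the gauge link. We have calculated its anomalous dimension and solved the evolution equation.
This raises the threshold resummation from double-logarithmic to NLL accuracy, and determines the
$\ln^4(1-z)$, $\ln^3(1-z)$ and $\ln^2(1-z)$ terms at NNLO. The leading-$n_L$ terms are obtained for all $z$ and to all orders.
The remainder of the NNLO correction, the Coulomb region $1-z\lesssim v^2$, and the singularity at small $z$ are left open.
Equation~\eqref{matched} can serve as the input for DGLAP evolution in studies of $\eta_{c,b}$, $h_{c,b}$ and $J/\psi$
production at large transverse momentum.

\begin{thebibliography}{99}

\bibitem{Collins:1989gx}
J.~C.~Collins, D.~E.~Soper and G.~F.~Sterman, Adv.\ Ser.\ Direct.\ High Energy Phys.\ {\bf 5}, 1 (1989).

\bibitem{Korchemsky:1988si}
G.~P.~Korchemsky, Mod.\ Phys.\ Lett.\ A {\bf 4}, 1257 (1989);
W.~Furmanski and R.~Petronzio, Phys.\ Lett.\ B {\bf 97}, 437 (1980).

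\bibitem{Bodwin:1994jh}
G.~T.~Bodwin, E.~Braaten and G.~P.~Lepage, Phys.\ Rev.\ D {\bf 51}, 1125 (1995);
Erratum: {\bf 55}, 5853 (1997).

\bibitem{Braaten:1993rw}
E.~Braaten and T.~C.~Yuan, Phys.\ Rev.\ Lett.\ {\bf 71}, 1673 (1993).

\bibitem{Artoisenet}
P.~Artoisenet and E.~Braaten, JHEP {\bf 04}, 121 (2015) [arXiv:1412.3834];
JHEP {\bf 01}, 227 (2019) [arXiv:1810.02448].

\bibitem{Feng:2018ulg}
F.~Feng and Y.~Jia, Chin.\ Phys.\ C {\bf 47}, 033103 (2023) [arXiv:1810.04138].

\bibitem{Zhang:2018mlo}
P.~Zhang, C.~Y.~Wang, X.~Liu, Y.~Q.~Ma, C.~Meng and K.~T.~Chao, JHEP {\bf 04}, 116 (2019) [arXiv:1810.07656].

\bibitem{Relativistic}
X.~Gao, Y.~Jia, L.~Li and X.~Xiong, Chin.\ Phys.\ C {\bf 41}, 023103 (2017) [arXiv:1606.07455];
S.~Cui, G.~Z.~Xu, Y.~J.~Li and K.~Y.~Liu, arXiv:2611.38358.

\bibitem{Chen:2021hzo}
A.~P.~Chen, X.~B.~Jin, Y.~Q.~Ma and C.~Meng, JHEP {\bf 06}, 046 (2021) [arXiv:2103.15121].

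\bibitem{Chung:2024jfk}
H.~S.~Chung, U-R.~Kim and J.~Lee, Phys.\ Rev.\ Lett.\ {\bf 134}, 071902 (2025) [arXiv:2408.04255];
Phys.\ Rev.\ D {\bf 113}, 074029 (2026) [arXiv:2602.12611].

\bibitem{Feng:2026nnlo}
F.~Feng, Y.~Jia and W.~L.~Sang, arXiv:2606.23594.

\bibitem{Chung:2026}
H.~S.~Chung, arXiv:2609.39029.

\bibitem{Collins:1981uw}
J.~C.~Collins and D.~E.~Soper, Nucl.\ Phys.\ B {\bf 194}, 445 (1982).

\bibitem{SCET}
C.~W.~Bauer, S.~Fleming, D.~Pirjol and I.~W.~Stewart, Phys.\ Rev.\ D {\bf 63}, 114020 (2001);
C.~W.~Bauer, D.~Pirjol and I.~W.~Stewart, Phys.\ Rev.\ D {\bf 65}, 054022 (2002).

\bibitem{Beneke:2017ztn}
M.~Beneke, M.~Garny, R.~Szafron and J.~Wang, JHEP {\bf 03}, 001 (2018) [arXiv:1712.04416].

\bibitem{Soft}
G.~P.~Korchemsky and G.~Marchesini, Nucl.\ Phys.\ B {\bf 406}, 225 (1993);
M.~Neubert, arXiv:0706.2136.

\bibitem{Becher:2009kw}
T.~Becher and M.~Neubert, Phys.\ Rev.\ D {\bf 79}, 125004 (2009) [arXiv:0904.1021].

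\bibitem{LN}
B.~O.~Lange and M.~Neubert, Phys.\ Rev.\ Lett.\ {\bf 91}, 102001 (2003);
M.~Kn\"odlseder and N.~Offen, JHEP {\bf 10}, 069 (2011) [arXiv:1105.4569].

\bibitem{Braun:2014owa}
V.~M.~Braun and A.~N.~Manashov, Phys.\ Lett.\ B {\bf 731}, 316 (2014) [arXiv:1402.5822].

\bibitem{Bell:2013tfa}
G.~Bell, T.~Feldmann, Y.~M.~Wang and M.~W.~Y.~Yip, JHEP {\bf 11}, 191 (2013) [arXiv:1308.6114].

\bibitem{Feldmann:2014ika}
T.~Feldmann, B.~O.~Lange and Y.~M.~Wang, Phys.\ Rev.\ D {\bf 89}, 114001 (2014) [arXiv:1404.1343].

\bibitem{Beneke:1998ui}
M.~Beneke, Phys.\ Rept.\ {\bf 317}, 1 (1999).

\bibitem{Bodwin:2001pt}
G.~T.~Bodwin and Y.~Q.~Chen, Phys.\ Rev.\ D {\bf 64}, 114008 (2001).

\end{thebibliography}
\end{document}
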